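\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Push}{\mathrm{Push}}

\begin{document}

\title{On the Goeritz Groups of Stabilized Heegaard Splittings and Trisections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is shown that a six times stabilized Heegaard splitting, and hence the underlying $3$-manifold, is determined by the abstract commensurability class of its Goeritz group. The same holds for three times stabilized trisections of smooth $4$-manifolds. Moreover, for $g\geq6$ every commensuration of Powell's subgroup of the genus $g$ Goeritz group of $S^3$ is geometric.
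\end{abstract}

\section{Definitions and statements of results}

Let $\Sigma$ be a closed oriented surface of genus $g$, with mapping class group $\Mod(\Sigma)$ and extended mapping class group $\Mod^{\pm}(\Sigma)$. Using the complex of curves, Ivanov \cite{Iv2} showed that for $g\geq3$ every isomorphism between finite index subgroups of $\Mod(\Sigma)$ is geometric, that is, conjugation by a homeomorphism. The same is now known for many normal subgroups (see \cite{BM1}, \cite{BM2}) and for the mapping class group of a handlebody (see \cite{He}, and \cite{KS}, \cite{CPT} for the related complexes). We deal here with intersections of two or three handlebody groups. The motivation is discussed at the end of this section.

A \emph{meridian} of a handlebody $V$ with $\partial V=\Sigma$ is an essential simple closed curve bounding a disk in $V$. Handlebodies with the same meridians are regarded as equal. A \emph{handle} is a subsurface of $\Sigma$ of genus one with connected boundary.

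\begin{definition}
For a finite set $\mathcal V$ of handlebodies bounded by $\Sigma$, let $G(\mathcal V)\leq\Mod(\Sigma)$ consist of the classes which extend over every member of $\mathcal V$. A handle is \emph{of type} $V\in\mathcal V$ if it contains curves $a,b$ meeting once, where $a$ is a meridian of $V$ and $b$ is a meridian of all other members of $\mathcal V$.
\end{definition}

For a Heegaard splitting $M=V\cup_\Sigma W$ of a closed orientable $3$-manifold, $G(V,W)$ is the \emph{Goeritz group}. The splitting is \emph{$k$ times stabilized} if $\Sigma$ contains $k$ disjoint handles of type $V$. Our main result is the following.

\begin{theorem}\label{heeg}
Let $M=V\cup_\Sigma W$ be a six times stabilized splitting of genus $g$, and let $M'=V'\cup_{\Sigma'}W'$ be any splitting of genus at most $g$ with $V'\neq W'$. If a finite index subgroup of $G(V,W)$ embeds in $G(V',W')$, then some homeomorphism $M\to M'$ takes $\Sigma$ to $\Sigma'$.

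In particular, two six times stabilized splittings, of any genera, are homeomorphic if and only if their Goeritz groups are abstractly commensurable.
\end{theorem}

Some hypothesis is needed, since splittings of large distance have finite Goeritz group \cite{Na}.

A trisection of a closed orientable smooth $4$-manifold is determined by three handlebodies $V_1,V_2,V_3$ bounded by its central surface (see \cite{GK}). We call $G(V_1,V_2,V_3)$ its Goeritz group. Each stabilization in the sense of \cite{GK} adds three disjoint handles, one of each type.

\begin{theorem}\label{tris}
If two trisections, each stabilized three times, have abstractly commensurable Goeritz groups, then a diffeomorphism of the $4$-manifolds carries one trisection to the other, possibly permuting the sectors.
\end{theorem}

The homeomorphisms and diffeomorphisms above may reverse orientation. Since splittings and trisections always exist, we have

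\begin{corollary}
Two closed orientable $3$-manifolds are homeomorphic if and only if they admit six times stabilized splittings with isomorphic Goeritz groups. Two closed orientable smooth $4$-manifolds are diffeomorphic if and only if they admit three times stabilized trisections with isomorphic Goeritz groups.
\end{corollary}

Both theorems rest on a statement about arbitrary subgroups of $\Mod(\Sigma)$. Write $t_c$ for the Dehn twist about $c$, and $E^c$ for the closure of the complement of a subsurface $E$. Suppose $E$ has positive genus and connected boundary $z$, and $E^c$ has genus at least two. Let $\Push(E)$ be the group generated by $t_z$ and by all $t_ct_{d}^{-1}$, where $c,d,z$ bound a pair of pants in $E^c$. Its elements slide $E$ along loops in the closed surface obtained by capping off $E^c$. It is isomorphic to the fundamental group of the unit tangent bundle of that surface, with $t_z$ as the fiber (see \cite[Section 4.2]{FM}).

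\begin{definition}
Let $H\leq\Mod(\Sigma)$. A handle $T$ is \emph{mobile} if $\Push(T)\subset H$. A \emph{frame} is a set of six pairwise disjoint mobile handles. A \emph{cluster} is a class of frames for the equivalence relation generated by having at least four handles in common.
\end{definition}

\begin{theorem}\label{main}
Let $H\leq\Mod(\Sigma)$, let $\mathcal C$ be a cluster for $H$, and let $\Gamma\leq H$ have finite index. Let $\phi:\Gamma\to\Mod^{\pm}(\Sigma')$ be an injective homomorphism, where $\Sigma'$ is closed and oriented of genus $g'\leq g$. Then $g'=g$, and there is a homeomorphism $f:\Sigma\to\Sigma'$, unique up to isotopy, such that $\phi(h)=fhf^{-1}$ for every $h\in\Gamma$ preserving $\mathcal C$.
\end{theorem}

Let $G_g$ be the Goeritz group of the genus $g$ splitting of $S^3$. Let $G_g^{\pm}\leq\Mod^{\pm}(\Sigma)$ consist of the classes induced by homeomorphisms of the pair $(S^3,\Sigma)$, and let $P_g\leq G_g$ be generated by the five elements of Powell \cite{Po}.

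\begin{corollary}\label{powell}
Let $g\geq6$. Every injective homomorphism from a finite index subgroup of $P_g$ to $\Mod^{\pm}(\Sigma)$ is conjugation by a unique mapping class, and this class lies in $G_g^{\pm}$ if the image lies in $G_g$. Hence the automorphism group and the abstract commensurator of $P_g$ are its normalizer and its commensurator in $G_g^{\pm}$.
\end{corollary}

Powell's conjecture asserts that $P_g=G_g$. A proof is announced in the preprint \cite{Ig}, and we make no use of it. We do not determine the automorphism group of a full Goeritz group, because we do not show that different clusters give the same $f$. Nor do we claim that the numbers six and three are optimal.

The method comes from the work of Charitos, Papadoperakis and Tsapogas \cite{CPT} on separating meridians. They encode an arc by the separating meridian obtained by joining two others along it, and so obtain a map on arcs which is induced by a homeomorphism. They then recover a non-separating meridian from the genus one meridians which surround it, checking consistency by a connectivity argument. We use both steps, with arcs joining mobile handles. Recognizing a handle as the common part of two larger subsurfaces goes back to the sharing pairs of \cite{BM1}.

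In Section \ref{props} we show that $\phi$ respects twists about the genus two subsurfaces obtained by joining two handles of a frame. In Section \ref{arcs} we obtain from this a geometric map on arcs. In Section \ref{surface} we assemble these maps and prove Theorem \ref{main}. In Section \ref{bodies} we recover the handlebodies.

The motivation is Ivanov's metaconjecture \cite{Iv3} that every sufficiently rich object attached to a surface has only geometric automorphisms, together with Farb's problem \cite[Problem 2.2]{Fa} of computing commensurators of subgroups of $\Mod(\Sigma)$. For Goeritz groups the first question of this kind is whether the abstract group remembers the splitting. We have not seen it posed in this form, and we know of no earlier positive result. Work on these groups has concentrated on finiteness and generation (see \cite{Go}, \cite{FS}, \cite{Zu}). The theorems of \cite{BM2} and \cite{He} do not apply, as they concern normal subgroups of $\Mod(\Sigma)$ and finite index subgroups of a handlebody group. In dimension four, Abrams, Gay and Kirby \cite{AGK} recover a trisection from a cube of groups and homomorphisms, while Theorem \ref{tris} uses a single group, known only up to commensurability.

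\section{Properties of injections}\label{props}

In Sections \ref{props}--\ref{surface}, the notation is that of Theorem \ref{main}. Thus $g\geq6$, and $g'\geq2$ because $\Gamma$ contains $\mathbb Z^2$. Curves, arcs and subsurfaces are taken up to isotopy.

For a set $I$ of disjoint handles, $\Sigma_I$ denotes the closed surface obtained by collapsing each of them to a marked point. An \emph{arc} of $\Sigma_I$ is a simple arc joining two distinct marked points and missing the others. If $\tau$ joins disjoint handles $T_1,T_2$, a regular neighborhood of $T_1\cup\tau\cup T_2$ is denoted by $T_1\cup_\tau T_2$. It has genus two and connected boundary. When $T_1,T_2$ belong to a common frame we call it a \emph{piece}. The arc $\tau$ is allowed to run through the other handles of the frame.

\begin{lemma}\label{push}
\textbf{(a)} If $F=T_1\cup_\tau T_2$ is a piece, then $\Push(F^c)$ is contained in the group generated by $\Push(T_1)$ and $\Push(T_2)$, and hence in $H$.\newline
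\textbf{(b)} Let $I$ be a subset of a frame, and let $X\subset\Sigma$ be the preimage of a disk in $\Sigma_I$ containing all marked points. Then $I$ lies in a frame whose other handles are disjoint from $X$.
\end{lemma}

\begin{proof}
\textbf{(a)} The group $\Push(F^c)$ is generated by $t_{\partial F}$ and elements $t_ct_d^{-1}$, where $c$ is a non-separating curve in one $T_i$ and $d$ is obtained by joining $c$ to $\partial F$ along an arc missing the other handle $T_j$. Then $c,d,\partial T_j$ bound a pair of pants, so $t_ct_d^{-1}\in\Push(T_j)$. Also $t_{\partial F}t_{\partial T_2}^{-1}\in\Push(T_1)$.

\textbf{(b)} Some disk containing the marked points misses the other handles of the given frame. The pure braid group of $\Sigma_I$ acts transitively on disks containing the marked points, and it is generated by slides of single points. These slides lift to elements of $H$ preserving each handle of $I$. Finally, $H$ takes frames to frames.
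\end{proof}

Let $\Lambda\leq\Mod(\Sigma')$ be the kernel of the action on $H_1(\Sigma';\mathbb Z/3)$. We use the following results of Ivanov \cite{Iv1}.

\begin{theorema}
An element of $\Lambda$ preserving a multicurve preserves each of its curves, their sides, and each complementary component. Its restriction to a component is trivial or of infinite order.

Each $K\leq\Lambda$ has a canonical invariant multicurve $\sigma(K)$, and every curve crossing $\sigma(K)$ has infinite $K$-orbit. The restriction of $K$ to a complementary component is trivial, or infinite cyclic, or contains two independent pseudo-Anosov classes.
\end{theorema}

Components of the last kind will be called \emph{large}. Two independent pseudo-Anosov classes have finite common centralizer. Hence an element of $\Lambda$ which commutes with $K$ restricts trivially to each large component. It follows that commuting subgroups $K_1,K_2$ of $\Lambda$ have disjoint large components. Indeed, the curves in a large component of $K_1$ are fixed by $K_2$, so they neither cross $\sigma(K_2)$ nor lie in a large component of $K_2$.

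Fix a hyperbolic metric on $\Sigma'$. A \emph{domain} is a union of components of the complement of a geodesic multicurve. A domain $D$ is open and has area $2\pi|\chi(D)|$. Any family of domains lies in a smallest domain, which it is said to \emph{fill}. A domain disjoint from every member of the family is disjoint from the filled domain. Comparing areas gives
\begin{equation}\label{grow}
\text{if } D\subset D^+ \text{ and some domain meets } D^+ \text{ but not } D, \text{ then } |\chi(D^+)|\geq|\chi(D)|+1.
\end{equation}

For a piece $F$ set $N_F=\phi^{-1}(\Lambda)\cap\Push(F^c)$. By Lemma \ref{push}(a), this group has finite index in $\Push(F^c)$. It is supported in $F$. Let $s(F)$ be the union of the large components of $\phi(N_F)$.

\begin{lemma}\label{support}
\textbf{(a)} For some $n\neq0$, the element $\phi(t_{\partial F}^n)$ is a nontrivial product of powers of twists about boundary curves of $s(F)$. Some component of $s(F)$ has genus at least two and nonempty boundary.\newline
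\textbf{(b)} Two pieces $F_1,F_2$ are disjoint if and only if $s(F_1),s(F_2)$ are disjoint.
\end{lemma}

\begin{proof}
\textbf{(a)} The group $N_F$ is the fundamental group of a circle bundle with nonzero Euler number over a closed surface. So some central element $t_{\partial F}^n$, $n\neq0$, is a product of commutators in $N_F$. Let $u=\phi(t_{\partial F}^n)$.

Let $Y_1,\dots,Y_r$ be the compact surfaces obtained by cutting along $\sigma(\phi(N_F))$, and let $\Mod(Y_i)$ be taken relative to the boundary. Every element of $\phi(N_F)$ lifts to $\prod\Mod(Y_i)$. Lifting the entries of the commutators, we get a lift $(u_1,\dots,u_r)$ of $u$ with each $u_i$ in the commutator subgroup of $\Mod(Y_i)$.

If $Y_i$ is not large, the entries lie in a central extension of a cyclic group. Such a group is abelian, so $u_i=1$. If $Y_i$ is large, $u_i$ is a product of powers of boundary twists, since $u$ commutes with $\phi(N_F)$.

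Suppose $Y_i$ is large of genus at most one. For each boundary curve there is a homomorphism $\Mod(Y_i)\to\mathbb Z$ which is nonzero on its twist and zero on the other boundary twists. In genus zero, cap off all but three boundary curves and use the mapping class group $\mathbb Z^3$ of a pair of pants. In genus one, cap off all but one and abelianize the braid group $B_3$. Hence $u_i=1$. As $u\neq1$, the statement follows.

\textbf{(b)} If $F_1,F_2$ are disjoint, then $N_{F_1}$ and $N_{F_2}$ commute, so $s(F_1)\cap s(F_2)=\emptyset$. Conversely, if $s(F_1)\cap s(F_2)=\emptyset$ then $F_1\neq F_2$. By (a), nonzero powers of $t_{\partial F_1}$ and $t_{\partial F_2}$ commute, so the boundaries are disjoint. Distinct pieces with disjoint boundaries are disjoint, because $g>4$.
\end{proof}

Call a subsurface $X\subset\Sigma$ \emph{admissible} if it has connected boundary and each of $X,X^c$ contains two handles of one and the same frame. Pieces are admissible by Lemma \ref{push}(b). The use of commuting subgroups to locate supports in the next proof is in the spirit of \cite{BM2}.

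\begin{proposition}\label{pieces}
We have $g'=g$, and for every piece $F$ the domain $F':=s(F)$ is a genus two surface with connected boundary. Moreover:\newline
\textbf{(a)} $\phi$ takes a nonzero power of $t_{\partial F}$ to a nonzero power of $t_{\partial F'}$, and $(hF)'=\phi(h)F'$ for all $h\in\Gamma$.\newline
\textbf{(b)} For admissible $X$ there are disjoint connected domains $X'$ and $(X^c)'$ whose complement is their common boundary, with $\chi(X')=\chi(X)$. If a piece $F$ lies in $X$ then $F'\subset X'$. If $X\subset Y$ are admissible then $X'\subset Y'$.
\end{proposition}

\begin{proof}
Let $X$ be admissible of genus $j$, with $T_1,T_2\subset X$ and $T_3,T_4\subset X^c$ in one frame. For $Z\supset T_1\cup T_2$, let $s(Z)$ be the domain filled by all $s(T_1\cup_\tau T_2)$ with $\tau\subset Z$. Define $s(X^c)$ in the same way using $T_3,T_4$. By Lemma \ref{support}(b), the domains $s(X)$ and $s(X^c)$ are disjoint.

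Choose a piece $X_0=T_1\cup_\tau T_2\subset X$. Up to isotopy, $X$ is obtained from $X_0$ by attaching $2j-4$ disjoint bands, in such a way that all intermediate surfaces $X_0\subset X_1\subset\dots\subset X_{2j-4}=X$ have connected complement.

Choose an arc from $T_1$ to $T_2$ in $X_{i+1}$ which runs once along the new band. Choose an arc from $T_3$ to $T_4$ in $X_i^c$ which cuts once across this band. The two arcs meet once and have four distinct endpoints, so the pieces they define cannot be made disjoint. The second piece, $W$, is disjoint from $X_i$. Thus $s(W)$ meets $s(X_{i+1})$ but not $s(X_i)$. By (\ref{grow}) and Lemma \ref{support}(a),
\[
|\chi(s(X))|\geq3+(2j-4)=|\chi(X)|.
\]
The same inequality holds for $X^c$. Since
\[
2g-2\leq|\chi(s(X))|+|\chi(s(X^c))|\leq2g'-2,
\]
we have $g'=g$ and equality throughout.

For $X=F$ this gives $|\chi(s(F))|=3$. By Lemma \ref{support}(a), $s(F)$ is a genus two surface with connected boundary, and the first part of (a) holds. The second part follows by conjugating twists.

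The images of the pieces $T_1\cup_\tau T_2$ are connected and meet pairwise, so $s(X)$ is connected. Let $X'$ be the interior of its closure, and define $(X^c)'$ likewise. These domains are disjoint and have full area together. If $F\subset X$, then $F'$ misses $s(X^c)$, so $F'\subset X'$. The last statement of (b) follows.
\end{proof}

\section{The induced map on arcs}\label{arcs}

A \emph{triangle} $\Delta$ consists of a set $I=\{T_1,T_2,T_3\}$ of disjoint handles, its \emph{vertices}, and an embedded disk in $\Sigma_I$ bounded by three arcs joining the marked points. In $\Sigma$ we require the vertices to lie in a common frame, and we write $F_{12},F_{23},F_{13}$ for the pieces defined by the sides. Note that $T_3$ is the only handle contained in both $F_{13}$ and $F_{23}$.

\begin{lemma}\label{triangle}
For each triangle $\Delta$ in $\Sigma$ there is a triangle $\Delta'$ in $\Sigma'$ whose sides define $F_{12}',F_{23}',F_{13}'$. Denote its vertices by $T_1',T_2',T_3'$, so that $T_i',T_j'\subset F_{ij}'$.

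Suppose that $T_1,\dots,T_4$ lie in a frame, that $T_4$ misses $\Delta$, and that $\tau$ joins $T_3$ to $T_4$ and meets $\Delta$ only at $T_3$. Then $T_3'\subset(T_3\cup_\tau T_4)'$.
\end{lemma}

\begin{proof}
Let $B\subset\Sigma$ be the genus three neighborhood of $\Delta$. By Lemma \ref{push}(b) we may choose a frame $T_1,\dots,T_6$ with $T_4,T_5,T_6$ outside $B$. We may also choose disjoint arcs from $T_3$ to $T_4$, from $T_1$ to $T_5$ and from $T_2$ to $T_6$, each meeting $\Delta$ and the handles only at its ends. If $\tau$ is given, we take it as the first arc. These arcs define pairwise disjoint pieces $F_{34},F_{15},F_{26}$.

Let $C$ and $D$ be the genus four neighborhoods of $B\cup F_{34}$ and $B\cup F_{15}$. The subsurfaces $B,C,D$ are admissible. The domain $C'$ has $\chi=-7$ and contains the disjoint genus two surfaces $F_{12}'$ and $F_{34}'$. So it has genus four and connected boundary. The same holds for $D'\supset F_{23}'\cup F_{15}'$.
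\\[2mm]
\emph{Claim 1: A simple closed geodesic $x$ which lies in the closures of $C'$ and $D'$ and misses $B'$ is separating.}

In $H_1(\Sigma';\mathbb Q)$ we have $H_1(C')=H_1(F_{12}')\oplus H_1(F_{34}')$, the sum being orthogonal for the intersection form. As $x$ misses $F_{12}'$, its class lies in $H_1(F_{34}')$. In the same way it lies in $H_1(F_{15}')$. These two subspaces are nondegenerate and orthogonal, so $[x]=0$.

Claim 1 applies to the boundary curves of $B'$. Since $B'$ and $(B^c)'$ are connected, there is only one such curve. Hence $B'$ has genus three.
\\[2mm]
\emph{Claim 2: $\partial F_{34}'$ meets $\partial B'$ in exactly two points.}

The complement of $F_{12}'\cup F_{34}'$ in $C'$ is a pair of pants. The domain $F_{15}'$ misses $F_{34}'$ and meets $F_{12}'$. It also meets the image of any piece joining $T_5$ to $T_6$ in $C^c$, and this image lies outside $C'$. Since $F_{15}'$ has genus two, it cannot properly contain either of these two genus two surfaces. So its boundary crosses both $\partial F_{12}'$ and $\partial C'$. Therefore $\partial F_{15}'$ contains an arc $\varepsilon$ which joins $\partial C'$ to $\partial F_{12}'$ inside the pair of pants.

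Suppose $\varepsilon$ crosses $\partial B'$ more than once. Then it has a subarc $\eta$ outside $B'$ with both ends on $\partial B'$. This geodesic arc lies in the closures of both $C'$ and $D'$. By Claim 1, the two boundary curves of a neighborhood of $B'\cup\eta$ are separating. They cut off surfaces $Y_1,Y_2$, disjoint from $B'$, whose genera are positive and add up to $g-3$.

The complement of $C'$ has genus $g-4$ and lies in one of the $Y_i$, so it equals that $Y_i$, and the other one has genus one. The same is true for $D'$. As $g-4\geq2$, we get $C'=D'$. This is impossible, because $F_{15}'\subset D'$ and $F_{15}'\not\subset C'$.

So $\varepsilon$ crosses $\partial B'$ once. The curve $\partial F_{34}'$ is isotopic to a boundary curve of a neighborhood of $\partial C'\cup\varepsilon\cup\partial F_{12}'$, so it meets $\partial B'$ at most twice. It does meet $\partial B'$: the domain $F_{34}'$ meets $F_{13}'\subset B'$, and for reasons of genus it neither contains $B'$ nor lies in $B'$ together with $F_{12}'$. This proves Claim 2.
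\\[2mm]
Thus $\partial F_{34}'\cap B'$ is a single essential arc. It cuts $B'$ into $E_3=F_{34}'\cap B'$ and a surface containing $F_{12}'$. Hence $E_3$ is isotopic to a handle $T_3'$, and $B'\setminus E_3$ is isotopic to $F_{12}'$. By symmetry, the same holds for $E_1=F_{15}'\cap B'$ with $F_{23}'$, and for $E_2=F_{26}'\cap B'$ with $F_{13}'$.

The three $E_i$ are disjoint, so their complement in $B'$ is a disk. Each $F_{ij}'$ is isotopic to the union of this disk with $E_i$ and $E_j$. This gives the triangle $\Delta'$, with neighborhood $B'$, and it shows that $T_3'\subset F_{34}'$.
\end{proof}

The orientation of the surface gives a cyclic order to the vertices of a triangle. The \emph{sign} of $\Delta$ is $+1$ if $T_i\mapsto T_i'$ preserves this order, and $-1$ otherwise. So far $T_i'$ depends on $\Delta$. We remove this dependence using the connectivity technique of Putman \cite{Pu}.

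\begin{lemma}\label{consistent}
Let $\mathbb T=\{T_1,\dots,T_6\}$ be a frame.\newline
\textbf{(a)} There are disjoint handles $T_1',\dots,T_6'$ such that every triangle with vertices $T_i,T_j,T_k$ has image with vertices $T_i',T_j',T_k'$.\newline
\textbf{(b)} All triangles with vertices in $\mathbb T$ have the same sign.
\end{lemma}

\begin{proof}
Consider the graph on all triangles having $T_3$ as a vertex, in which two triangles are \emph{adjacent} if they meet only at $T_3$ and their five vertices lie in a common frame. We first show that the triangles of this graph with vertices in $\mathbb T$ lie in one component.

In $\Sigma_{\mathbb T}$ choose an embedded quadrilateral $\Theta$ with corners $T_3,T_4,T_5,T_6$, missing $T_1$ and $T_2$. For $j=4,5,6$ let $\Delta_j\subset\Theta$ be the triangle spanned by the corners other than $T_j$. Choose triangles $\Delta_+,\Delta_-$ with vertices $T_1,T_2,T_3$ and opposite cyclic orders, each meeting $\Theta$ only at $T_3$. Both are adjacent to all three $\Delta_j$.

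Let $L\leq H$ be generated by the slides of $T_1$ along loops missing $T_2\cup T_3$ and the slides of $T_2$ along loops missing $T_1\cup T_3$. It acts on the graph. It realizes all pure braids of the two points $T_1,T_2$ in $\Sigma_{\{T_1,T_2,T_3\}}\setminus\{T_3\}$. Hence every triangle with vertices $T_1,T_2,T_3$ equals $b\Delta_+$ or $b\Delta_-$ for some $b\in L$.

By van Kampen's theorem, $L$ is generated by slides along loops which miss $\Theta$ and enter at most one of $T_4,T_5,T_6$, together with the twists about $\partial T_1,\partial T_2$. Each such generator $s$ fixes some $\Delta_j$, which is then adjacent to both $\Delta_+$ and $s\Delta_+$. By induction on word length, every $b\Delta_+$ is connected to $\Delta_+$. Also $b\Delta_-$ is connected to $b\Delta_+$ through $b\Delta_4$.

Thus all triangles with a given vertex set $\{T_3,T_i,T_j\}$ lie in one component. The components for two disjoint pairs $\{i,j\}$ and $\{k,l\}$ coincide. The disjointness graph on the pairs from a five-element set is connected, so our assertion follows. It holds equally for any other handle in place of $T_3$.

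\textbf{(a)} Let $\Delta,\Delta^*$ be adjacent. By Lemma \ref{triangle}, the handle which $\Delta$ assigns to $T_3$ lies in the images of both sides of $\Delta^*$ at $T_3$. So it is the handle assigned by $\Delta^*$. Therefore each $T_i'$ is well defined. Any two of them are vertices of a triangle, so they are disjoint.

We record a consequence. An arc from $T_i$ to $T_j$ which misses $T_k$ is a side of a triangle with third vertex $T_k$. So the image of its piece contains $T_i',T_j'$ and misses $T_k'$. For $I\subset\mathbb T$ with $|I|\geq3$, let $\Sigma_I'$ be obtained by collapsing the corresponding $T_i'$. We then have a map $\tau\mapsto\tau'$ from arcs of $\Sigma_I$ to arcs of $\Sigma_I'$, given by
\begin{equation}\label{arcmap}
(T_i\cup_\tau T_j)'=T_i'\cup_{\tau'}T_j'.
\end{equation}
Disjoint arcs with four distinct endpoints have disjoint images. A triangle containing no further marked point goes to such a triangle, since its image is filled by the images of its three pieces. We represent arcs by geodesics of a complete finite area hyperbolic metric on the complement of the marked points.

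\textbf{(b)} It suffices to show that adjacent triangles have the same sign. A third triangle can be inserted in a sector between them at the common vertex, sharing a side with each. So it suffices to treat two triangles which form an embedded quadrilateral whose four corners lie in some frame. Apply (a) to that frame, and name the triangles $123$ and $234$ after their vertices.

If the signs differed, the two image triangles would lie on the same side of the image of the arc $23$. Then one of two things happens at the vertex $2$. Either the image of $24$ starts inside the image of $123$ and crosses its opposite side $13$, or the image of $21$ starts inside the image of $234$ and crosses its opposite side $34$. Both are impossible, since opposite sides of the quadrilateral are disjoint.
\end{proof}

We say that a homeomorphism $f:\Sigma\to\Sigma'$ \emph{realizes} a subset $I$ of a frame if $f(F)=F'$ for every piece $F$ defined by an arc of $\Sigma_I$. In \cite{CPT} the corresponding homeomorphism is supplied by the theorem of Irmak and McCarthy \cite{IM}. Our map is defined only on arcs with distinct endpoints, so we argue directly, with triangulations as in \cite{Iv2} and \cite{IM}.

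A closed surface of genus $p$ with at least three marked points has a triangulation with these points as vertices, in which every triangle has three distinct vertices. For three points, pull back the two-triangle triangulation of the sphere by a cyclic cover of degree $2p+1$ fully branched over the vertices. Further points are added by subdividing triangles. We call such a triangulation \emph{regular}.

\begin{proposition}\label{local}
Every subset $I$ of a frame with $|I|\geq3$ is realized by a homeomorphism $f_I$.
\end{proposition}

\begin{proof}
Take a regular triangulation of $\Sigma_I$. Map each triangle $\Delta$ homeomorphically onto the geodesic triangle $\Delta'$, compatibly along edges. By Lemma \ref{consistent}(b), the resulting map between the punctured surfaces is a local homeomorphism. It is proper, hence a finite covering. The two punctured surfaces have the same negative Euler characteristic, so it is a homeomorphism.

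Use it to identify $\Sigma_I$ with $\Sigma_I'$. The map (\ref{arcmap}) now fixes all edges, and all triangles have sign $+1$. We show that $\tau'=\tau$ for every arc $\tau$, by induction on the number of crossings of $\tau$ with the edges.

Let $\tau$ join $T_i$ to $T_j$, and suppose it is not an edge. The first edge $e$ which it crosses has two distinct endpoints, both different from $T_i$. Let $T_k$ be one which is also different from $T_j$, and let $x$ be the point of $\tau\cap e$ nearest to $T_k$ along $e$. Following $\tau$ from either end to $x$, and then $e$ to $T_k$, gives arcs $\tau_1,\tau_2$. They have fewer crossings than $\tau$, and together with $\tau$ they bound a triangle. By induction they are fixed. A triangle is determined by two sides and the cyclic order of its vertices, so $\tau'=\tau$.

Finally, lift the homeomorphism $\Sigma_I\to\Sigma_I'$ to $f_I:\Sigma\to\Sigma'$ by extending it over the handles.
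\end{proof}

\section{Extension to the whole surface}\label{surface}

For a subset $J$ of a frame, let $\Mod_J\leq\Mod(\Sigma)$ consist of the classes supported in the union of the handles of $J$. It is the direct product of the groups $\Mod(T)$, $T\in J$. In particular, $\Mod_J\cap\Mod_{K}=\Mod_{J\cap K}$ for subsets $J,K$ of one frame. Elements of $\Mod_J$ fix every piece defined by an arc of $\Sigma_J$.

\begin{lemma}\label{unique}
Let $I\subset J$ be subsets of a frame with $|I|\geq3$ and $|J\setminus I|\leq1$. Suppose $u\in\Mod^{\pm}(\Sigma)$ fixes each piece defined by an arc of $\Sigma_J$ with endpoints in $I$. Then $u\in\Mod_J$.
\end{lemma}

\begin{proof}
Each handle of $I$ is the only handle common to two such pieces, so $u$ fixes it. Thus $u$ acts on $\Sigma_I$. Take a regular triangulation of $\Sigma_J$ with vertex set $I$, with the extra marked point, if there is one, inside a triangle. Its edges, regarded as arcs of $\Sigma_I$, are fixed by $u$.

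No two faces have the same three sides, since $g\geq6$. So $u$ preserves each face and its vertices, and therefore the orientation. By the Alexander method, $u$ is isotopic in $\Sigma_I$ to a map supported in the extra handle, or to the identity if there is none.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathbb T=\{T_1,\dots,T_6\}$ be a frame in $\mathcal C$. By Lemma \ref{unique}, for each $j$ the class $f_{\mathbb T}^{-1}f_{\mathbb T\setminus\{T_j\}}$ lies in $\Mod_{\mathbb T}$. Let $v_j$ be its component in $\Mod(T_j)$, and set
\[
f=f_{\mathbb T}\,v_1\cdots v_6 .
\]
Then $f^{-1}f_{\mathbb T\setminus\{T_j\}}\in\Mod_{\mathbb T\setminus\{T_j\}}$. So $f$ realizes all five-element subsets of $\mathbb T$.

Let $I\subset\mathbb T$ have four or three elements, and assume that $f$ realizes the subsets with one more element. Choose distinct $T_j,T_k\notin I$. By Lemma \ref{unique},
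\[
f^{-1}f_I\in\Mod_{I\cup\{T_j\}}\cap\Mod_{I\cup\{T_k\}}=\Mod_I ,
\]
so $f$ realizes $I$. Hence $f$ realizes all triples in $\mathbb T$.

Suppose $f$ and $f^*$ both realize the four triples in a four-element subset of a frame. By Lemma \ref{unique}, $f^{-1}f^*$ lies in $\Mod_I$ for each of these triples $I$, and so it is trivial. Therefore frames with four common handles give the same $f$, and $f$ depends only on $\mathcal C$.

Let $h\in\Gamma$ preserve $\mathcal C$. By Proposition \ref{pieces}(a), $\phi(h)fh^{-1}$ realizes all triples in the frame $h\mathbb T\in\mathcal C$. So it equals $f$, that is, $\phi(h)=fhf^{-1}$.

For uniqueness, note that $\Push(T_i)$ is generated by elements which fix at least five handles of $\mathbb T$, so it preserves $\mathcal C$. By Lemma \ref{push}(a), so does $t_{\partial F}$ for every piece $F$ joining two handles of $\mathbb T$. Any homeomorphism with the stated property must therefore take $F$ to $F'$. It then realizes all triples in $\mathbb T$, and is isotopic to $f$.
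\end{proof}

\section{Extension to the handlebodies}\label{bodies}

We need the following case of a theorem of McCullough \cite[Theorem 1]{Mc}.

\begin{theoremb}
If a nonzero power of the Dehn twist about an essential curve extends over a handlebody, then the curve is a meridian.
\end{theoremb}

Let $U$ be a handlebody bounded by $\Sigma$, and let $T$ be a handle whose boundary is a meridian of $U$. Then $T$ contains a unique non-separating meridian of $U$, which we denote by $\delta(T)$, following \cite{CPT}. Let $L_U$ be the kernel of $H_1(\Sigma;\mathbb Q)\to H_1(U;\mathbb Q)$. It is isotropic. So for disjoint handles $T_1,T_2$ of this kind,
\begin{equation}\label{lagr}
L_U\cap\big(H_1(T_1)\oplus H_1(T_2)\big)=\langle\delta(T_1),\delta(T_2)\rangle .
\end{equation}
Recall also that a non-separating curve in a handle is determined by the line which it spans in homology.

\begin{lemma}\label{two}
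Let $T_1,T_2$ be disjoint handles, and let $a_i,b_i\subset T_i$ be curves meeting once. Let $T^*,T^{**}$ be handles with
\[
H_1(T^*)=\langle a_1\pm a_2,\,b_1\rangle,\qquad H_1(T^{**})=\langle a_1,\,b_1\pm b_2\rangle .
\]
If the boundaries of all four handles are meridians of $U$, then $(\delta(T_1),\delta(T_2))$ equals $(a_1,a_2)$ or $(b_1,b_2)$.
\end{lemma}

\begin{proof}
Write $\delta(T^*)=p(a_1\pm a_2)+qb_1$ and apply (\ref{lagr}). If $p=0$ then $\delta(T_1)=b_1$, and if $p\neq0$ then $\delta(T_2)=a_2$. In the same way, $T^{**}$ shows that $\delta(T_1)=a_1$ or $\delta(T_2)=b_2$. The two alternatives together give the result.
\end{proof}

Now let $H=G(\mathcal V)$. If $\partial T$ is a meridian of all members of $\mathcal V$, then $T$ is mobile. Indeed, the generators of $\Push(T)$ extend over each handlebody as twists about a disk or an annulus. In particular, a handle of any type is mobile.

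Let $\mathbb A$ be a family of at least six disjoint handles, each of some type. Its six-element subsets lie in one cluster $\mathcal C$. We say that $U$ is \emph{compatible} with $\mathcal C$ if $\partial T$ is a meridian of $U$ for every handle $T$ of every frame in $\mathcal C$. Below, $c\#d$ denotes a band sum of disjoint curves $c,d$. If two of the three curves $c,d,c\#d$ bound disks in a handlebody, so does the third.

\begin{lemma}\label{recog}
Let $U$ be compatible with $\mathcal C$. Let $T_1,T_2\in\mathbb A$ be of type $V$, with curves $a_i,b_i$ as in the definition of type.\newline
\textbf{(a)} $(\delta(T_1),\delta(T_2))$ equals $(a_1,a_2)$ or $(b_1,b_2)$.\newline
\textbf{(b)} Assume that all handles of $\mathbb A$ are of type $V$, or that $|\mathbb A|\geq7$. If $\delta(T_1)=a_1$, then $U=V$.
\end{lemma}

\begin{proof}
\textbf{(a)} Choose a piece $F$ joining $T_1$ to $T_2$ and missing the other handles of $\mathbb A$. Inside $F$ form $a_1\#a_2$ and $b_1\#b_2$, using bands which do not cross the four curves. Let $T^*$ and $T^{**}$ be neighborhoods of $(a_1\#a_2)\cup b_1$ and $a_1\cup(b_1\#b_2)$. Both are handles of type $V$.

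A handle in $F$ disjoint from $T^*$ is also mobile, since its boundary is a band sum of $\partial T^*$ and $\partial F$. These two handles, with four other handles of $\mathbb A$, form a frame in $\mathcal C$. The same holds for $T^{**}$. So Lemma \ref{two} applies.

\textbf{(b)} Let $x$ be a non-separating meridian of $V$ disjoint from all handles of $\mathbb A$. Form $a^*=a_1\#x$, using a band which misses $b_1$ and the other handles. A neighborhood $T^*$ of $a^*\cup b_1$ is a handle of type $V$. Replacing $T_1$ by $T^*$ gives a family with the same cluster. Since $\delta(T_2)=a_2$ by (a), applying (a) to the new family gives $\delta(T^*)=a^*$. Thus $a_1$ and $a^*$ are meridians of $U$, and so is $x$.

The handlebody $V$ has a cut system consisting of its meridians in the handles of $\mathbb A$, together with curves $x$ as above. The meridians in handles of type $V$ are meridians of $U$ by (a). For a handle of another type, delete it from $\mathbb A$ and apply the previous paragraph to the meridian which it contains. Hence the whole cut system bounds disks in $U$, and $U=V$.
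\end{proof}

Suppose that $\phi$ embeds a finite index subgroup $\Gamma$ of $G(\mathcal V)$ in $G(\mathcal V')$, with $g'\leq g$, and let $f$ be given by Theorem \ref{main} for $\mathcal C$. If $T$ belongs to a frame in $\mathcal C$, then $t_{\partial T}$ fixes that frame, and a nonzero power of it lies in $\Gamma$. So a nonzero power of $t_{f(\partial T)}$ lies in $G(\mathcal V')$. Theorem B gives
\begin{equation}\label{compat}
f^{-1}(V') \text{ is compatible with } \mathcal C \text{ for every } V'\in\mathcal V'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{heeg}]
Let $\mathbb A$ consist of six disjoint handles of type $V$. They are also of type $W$, with the roles of $a_i$ and $b_i$ exchanged. By Lemma \ref{recog}, a compatible handlebody equals $V$ or $W$. By (\ref{compat}) and the assumption $V'\neq W'$, the map $f$ takes $\{V,W\}$ onto $\{V',W'\}$. So it extends to a homeomorphism $M\to M'$.

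For the last statement, note that the two handlebodies of a stabilized splitting are different, and order the two splittings so that $g'\leq g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tris}]
We may assume $g'\leq g$. Let $\mathbb A$ consist of nine disjoint handles, three of each type, and let $U$ be compatible with its cluster. We show that $U\in\{V_1,V_2,V_3\}$.

Choose $T_i\in\mathbb A$ of type $V_i$, with curves $a_i,b_i$, for $i=1,2,3$. If $U$ is none of the $V_i$, Lemma \ref{recog} gives $\delta(T_i)=b_i$ for all three. All bands below are chosen to miss the other six handles of $\mathbb A$.

Form $v=b_2\#a_3$, with a band missing $a_2$ and $T_1$. Then $v$ is a meridian of $V_3$, and it meets the meridian $a_2$ of $V_2$ once. So the boundary $y$ of a neighborhood of $a_2\cup v$ is a meridian of both $V_2$ and $V_3$. It is not a meridian of $U$, because by (\ref{lagr}) the plane $\langle a_2,\,b_2\pm a_3\rangle$ meets $L_U$ trivially.

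Next form $b^*=b_1\#y$, with a band missing $a_1$. A neighborhood $T^*$ of $a_1\cup b^*$ is a handle of type $V_1$. With five of the other six handles, it forms a frame in $\mathcal C$. The curve $b^*$ is homologous to $b_1\in L_U$, so $\delta(T^*)=b^*$. Then $b_1$ and $b^*$ are meridians of $U$, hence so is $y$, a contradiction.

The three handlebodies of the second trisection are distinct, since it is stabilized. By (\ref{compat}), $f$ takes $\{V_1,V_2,V_3\}$ onto them. A trisected $4$-manifold is determined by its three handlebodies \cite{GK}, so $f$ extends to the required diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powell}]
Let $T_1,\dots,T_g$ be the standard handles, with meridians $a_i$ of $V$ and $b_i$ of $W$. We use the description of Powell's generators in \cite[Section 2]{Zu}. Three of them permute the pairs $(a_i,b_i)$, and these include a cyclic permutation and the exchange of $T_1$ and $T_2$. The other two fix $T_3,\dots,T_g$. One of the latter, $D_\theta$, fixes $a_1,b_2$ and replaces $b_1,a_2$ by $b_1\#b_2$, $a_2\#a_1$.

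Every slide of a standard handle lies in $P_g$ (see \cite[Section 1]{FS}). So the $T_i$ are mobile for $H=P_g$. Their six-element subsets lie in one cluster, and each generator preserves this cluster. The first statement now follows from Theorem \ref{main}.

Suppose the image lies in $G_g$, and let $U$ be $f^{-1}(V)$ or $f^{-1}(W)$. By Theorem B, the boundary of every $P_g$-translate of a standard handle is a meridian of $U$. Apply Lemma \ref{two} with $T^{**}=D_\theta(T_1)$, and with $T^*$ the image of $D_\theta(T_2)$ under the exchange. Do the same for the cyclic translates of this configuration. It follows that all the $a_i$, or all the $b_i$, are meridians of $U$. Thus $f$ preserves $\{V,W\}$, that is, $f\in G_g^{\pm}$. The last statement follows from the uniqueness of $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK} A. Abrams, D. Gay, R. Kirby, \emph{Group trisections and smooth 4-manifolds}, Geom. Topol. 22 (2018).

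\bibitem{BM1} T. Brendle, D. Margalit, \emph{Commensurations of the Johnson kernel}, Geom. Topol. 8 (2004).

\bibitem{BM2} T. Brendle, D. Margalit, \emph{Normal subgroups of mapping class groups and the metaconjecture of Ivanov}, J. Amer. Math. Soc. 32 (2019).

\bibitem{CPT} Ch. Charitos, I. Papadoperakis, G. Tsapogas, \emph{On the complex of separating meridians in handlebodies}, arXiv:1707.04392.

\bibitem{Fa} B. Farb, \emph{Some problems on mapping class groups and moduli space}, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006.

\bibitem{FM} B. Farb, D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{FS} M. Freedman, M. Scharlemann, \emph{Powell moves and the Goeritz group}, arXiv:1804.05909.

\bibitem{GK} D. Gay, R. Kirby, \emph{Trisecting 4-manifolds}, Geom. Topol. 20 (2016).

\bibitem{Go} C. Gordon, \emph{Problems}, Workshop on Heegaard Splittings, Geom. Topol. Monogr. 12 (2007).

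\bibitem{He} S. Hensel, \emph{Rigidity and flexibility for handlebody groups}, Comment. Math. Helv. 93 (2018).

\bibitem{Ig} D. Iguchi, \emph{A proof of Powell's conjecture on the Goeritz group of $S^3$}, arXiv:2605.21905.

\bibitem{IM} E. Irmak, J. McCarthy, \emph{Injective simplicial maps of the arc complex}, Turkish J. Math. 34 (2010).

\bibitem{Iv1} N. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem{Iv2} N. Ivanov, \emph{Automorphisms of complexes of curves and of Teichm\"uller spaces}, Internat. Math. Res. Notices (1997).

\bibitem{Iv3} N. Ivanov, \emph{Fifteen problems about the mapping class groups}, Proc. Sympos. Pure Math. 74, Amer. Math. Soc., 2006.

\bibitem{KS} M. Korkmaz, S. Schleimer, \emph{Automorphisms of the disk complex}, arXiv:0910.2038.

\bibitem{Mc} D. McCullough, \emph{Homeomorphisms which are Dehn twists on the boundary}, Algebr. Geom. Topol. 6 (2006).

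\bibitem{Na} H. Namazi, \emph{Big Heegaard distance implies finite mapping class group}, Topology Appl. 154 (2007).

\bibitem{Po} J. Powell, \emph{Homeomorphisms of $S^3$ leaving a Heegaard surface invariant}, Trans. Amer. Math. Soc. 257 (1980).

\bibitem{Pu} A. Putman, \emph{A note on the connectivity of certain complexes associated to surfaces}, Enseign. Math. 54 (2008).

\bibitem{Zu} A. Zupan, \emph{The Powell conjecture and reducing sphere complexes}, J. London Math. Soc. 101 (2020).

\end{thebibliography}

\end{document}
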